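\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{The upper tail of the chromatic number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that the chromatic number of $G(n,p)$ exceeds its typical value by a constant factor. If $d_0/n \le p \le 1-\eps$ and $t \le n$ is at least $1+\eps$ times the typical value, then $\chi(G(n,p)) \ge t$ has probability $(1+o(1))\binom nt p^{\binom t2}$. Thus a random graph which needs too many colours does so because of a single clique. As a corollary, we count the $n$-vertex graphs with chromatic number $t$, for all $t \ge (1+\eps)n/(2\log_2 n)$, and show that almost all of them contain $K_t$.

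The main tool is a variant of Janson's inequality for hypergraphs of unbounded uniformity. It takes a second moment estimate as its input, and it gives a new bound on the lower tail of the independence number at all of these densities.
\end{abstract}

\section{Introduction}

Let $G = G(n,p)$ be the binomial random graph. Throughout the paper, logarithms are natural and
$$
 q = 1-p, \qquad d = np, \qquad k_0 = \frac{2\log d}{\log(1/q)}, \qquad \chi_0 = \frac{n}{k_0}.
$$
If $d \to \infty$ and $p$ is bounded away from $1$, then with high probability $\alpha(G) = (1+o(1))k_0$ and $\chi(G) = (1+o(1))\chi_0$ (see Bollob\'as \cite{bollobas}, Frieze \cite{frieze} and \L uczak \cite{luczak}). What is the probability that $G$ needs $t \ge (1+\eps)\chi_0$ colours? The classical approach is to remove large independent sets one at a time, and to bound the probability that this fails using martingales or Janson's inequality \cite{jlr}. For $k = (1-\eps)k_0$ and $p \ge n^{-2/5+o(1)}$, Krivelevich, Sudakov, Vu and Wormald \cite{ksvw} showed that
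\begin{equation} \label{eq:janson}
 \Pr[\alpha(G) < k] \le \exp\left(-c\,\frac{n^2}{pk^4}\right),
\end{equation}
and applied this to the upper tail of $\chi(G)$.

Let us compare \eqref{eq:janson} with the most obvious reason for needing $t$ colours, a copy of $K_t$. For $p = 1/2$ and $t = \Theta(\chi_0)$, such a clique appears with probability $\exp(-\Theta(n^2/\log^2 n))$, whereas the exponent in \eqref{eq:janson} has order $n^2/\log^4 n$. For constant $d$ and $t$, the clique appears with polynomially small probability, and \eqref{eq:janson} says nothing. Our main result shows that at every density the clique is the only reason that matters.

\begin{theorem}[Upper tail of the chromatic number] \label{thm:main}
For every $\eps > 0$ there exists $d_0$ such that the following holds. If $d_0/n \le p \le 1-\eps$ and $t$ is an integer with $(1+\eps)\chi_0 \le t \le n$, then
$$
 \Pr[\chi(G(n,p)) \ge t] = (1+o(1))\binom nt p^{\binom t2},
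$$
where $o(1)$ tends to $0$ as $n \to \infty$, uniformly in $p$ and $t$.
\end{theorem}

To the best of our knowledge, even the order of the logarithm of this probability was not previously known for $p = 1/2$ and $t = \lceil 2\chi_0 \rceil$. The theorem also identifies the conditional distribution: given $\chi(G) \ge t$, the graph $G$ is asymptotically indistinguishable from $G(n,p)$ with a planted copy of $K_t$ (see Section \ref{sec:application}). Localisation of this kind is familiar for upper tails of subgraph counts \cite{hms}. The closest earlier result for the chromatic number is an extremal one. Alon and Sudakov \cite{alonsudakov} showed, for $n^{-1/3+\delta} \le p \le 1/2$, that one typically has to add $\Omega(\chi_0^2)$ edges to $G$ to increase $\chi(G)$ by a constant factor, which is attained up to a constant by adding a clique.

To prove Theorem \ref{thm:main} we must show that running out of large independent sets is much less likely than containing $K_t$. This requires going beyond \eqref{eq:janson}.

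\begin{theorem} \label{thm:indep}
For every $\eps > 0$ there exist $c, d_0 > 0$ such that if $d_0/n \le p \le 1-\eps$ and $1/p \le k \le (1-\eps)k_0$, then
$$
 \Pr[\alpha(G(n,p)) < k] \le \exp\left(-c\left(\frac1p + k^{1/3}\right)\frac{n^2}{k^2}\right).
$$
\end{theorem}

The first term gains a factor $k^2$ over \eqref{eq:janson}. It gives an exponent of order at least $n^2p/\log^2 d$, which is optimal up to the factor $\log^2 d$, as $G$ has twice its expected number of edges with probability $e^{-O(n^2p)}$ when $p \le 1/3$. The second term is needed when $p$ is constant or tends to $0$ slowly. We have not optimised the exponent $1/3$.

Our starting point was the work of Nenadov \cite{nenadov}, who showed for hypergraphs of bounded uniformity that the second moment parameter from Janson's inequality can yield far smaller failure probabilities than that inequality does. Theorem \ref{thm:indep} is a result of this type for a hypergraph of uniformity $\binom k2$. The container theorems for large uniformity in \cite{baloghsamotij, camposcheng} give up a growing factor in the density, which we cannot afford, as even a constant factor changes $k_0$ by a constant factor. We also note that the restriction on $p$ in \eqref{eq:janson} was long an obstacle to determining the choice number of sparse random graphs. That problem was recently settled by Wang and Zeng \cite{wangzeng}.

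\subsection{Proof outline}

We may ignore every event which is much less likely than the appearance of $K_t$. By Theorem \ref{thm:indep}, we may therefore assume that every large set of vertices contains a large independent set. This lets us extend a colouring of a small set $W$ to the whole graph, as long as $W$ contains all the unusually dense spots. Consequently, the obstruction to colourability lies on $O(t)$ vertices. A first moment argument (for small $p$) or the regularity lemma (for constant $p$) brings this down to little more than $t$ vertices. At this point direct counting shows that $K_t$ is much more likely than all other obstructions together.

For Theorem \ref{thm:indep}, suppose that $\alpha(G) < k$. We plant many random independent sets of size slightly larger than $k$, by deleting the edges inside them. The second moment method says that the resulting graph has many other independent sets of this size. Each of them must have lost many edges in the planting, which is unlikely. The gain in probability is multiplicative in the number of planted sets. The argument is modelled on the proofs of the spread lemma by Alweiss, Lovett, Wu and Zhang \cite{alwz} and Frankston, Kahn, Narayanan and Park \cite{fknp}, and especially on the second moment proof by Mossel, Niles-Weed, Sun and Zadik \cite{mnsz}. For the term $k^{1/3}$ we use two rounds of exposure, again in the spirit of \cite{alwz, fknp}.

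\section{Proof of the upper tail formula} \label{sec:main}

We may assume that $\eps \le 1/10$. In Sections \ref{sec:main} and \ref{sec:localisation}, the parameters $p$ and $t$ are as in Theorem \ref{thm:main}, and
$$
 L = \log(1/p), \qquad \pi = \binom nt p^{\binom t2} \ge e^{-Lt^2/2}.
$$
An event is \emph{negligible} if its probability is $o(\pi)$. Each lemma is applied with finitely many values of its parameters, all depending only on $\eps$, and $d_0$ is chosen last. In particular, both $d$ and $n \ge d$ are large.

From $p \le \log(1/q) \le p/q$ and $\eps \le L \le q/p$ we get
\begin{equation} \label{eq:basic}
 t \ge \frac{d}{2\log d}, \qquad 2\eps\log d \le pk_0 \le 2\log d, \qquad k_0 \ge 2L\log d.
\end{equation}
Moreover, for any fixed $T$ we may assume that
\begin{equation} \label{eq:Lt}
 Lt \ge T\log n.
\end{equation}
Indeed, if $p \le n^{-1/2}$ then $L \ge (\log n)/2$ and $t$ is large, and otherwise $Lt \ge \eps\sqrt n/(2\log n)$. It follows that, for fixed $a > 0$, every event of probability at most $n^{O(1)}e^{-(1+a)Lt^2/2}$ is negligible.

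Most of the work goes into the next lemma, which we prove in Section \ref{sec:localisation}.

\begin{lemma} \label{lemma:local}
For every $\beta \in (0,1)$, outside a negligible event the following holds. If $\chi(G) \ge t$, then $\chi(G[W]) \ge t$ for some set $W$ of at most $(1+\beta)t$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be the number of copies of $K_t$ in $G$, so that $\E[N] = \pi$. Since $\binom t2 - \binom{t-i}{2} \ge i(t-1)/2$ for $0 \le i \le t$, from \eqref{eq:Lt} we get
$$
 \frac{\E[N^2]}{\pi} = \sum_{i=0}^t \binom ti\binom{n-t}{i} p^{\binom t2 - \binom{t-i}{2}} \le \sum_{i \ge 0}\left(n^2 p^{(t-1)/2}\right)^i = 1+o(1).
$$
By the Cauchy--Schwarz and Markov inequalities,
\begin{equation} \label{eq:clique}
 \Pr[N \ge 1] = (1+o(1))\pi.
\end{equation}
It remains to show that the event $\{\chi(G) \ge t,\ N = 0\}$ is negligible.

Choose $\beta \le 1/16$ such that $2\beta\log(2e/\beta) \le \eps/8$. By Lemma \ref{lemma:local}, we may assume that $\chi(G[U]) \ge t$ for some set $U$ of size at most $(1+\beta)t$. Take $U$ to be minimal, so that $G[U]$ has minimum degree at least $t-1$. As $N = 0$, we have $|U| = t+j$ with $1 \le j \le \beta t$. The complement of $G[U]$ has maximum degree at most $j$. It has no matching with $j+1$ edges, as such a matching would give a colouring with $t-1$ colours. Hence some $2j$ vertices cover all of its edges.

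Given $U$, there are thus at most $n^{2j}(2et/j)^{2j^2}$ possibilities for $G[U]$, and each has at least $\binom t2 + jt - 2j^2$ edges. Using $\binom{n}{t+j} \le \binom nt n^j$, the probability that such a set $U$ exists is at most
$$
 \pi\sum_{1 \le j \le \beta t} \exp\Big(j\big(3\log n + 2j\log(2et/j) - L(t-2j)\big)\Big) \le \pi \sum_{j \ge 1} e^{-jLt/2} = o(\pi),
$$
by \eqref{eq:Lt}, the choice of $\beta$, and $L \ge \eps$.
\end{proof}

\section{Localisation} \label{sec:localisation}

In this section we derive Lemma \ref{lemma:local} from Theorem \ref{thm:indep}.

\subsection{Extending colourings}

Let $c$ be the constant given by Theorem \ref{thm:indep} for $\eps/40$, and set
$$
 \rho = \big(c\,p^{-1/3}/L\big)^{3/5}.
$$
Note that $\rho$ is bounded below by a positive constant, and that $\rho \to \infty$ as $p \to 0$.

\begin{lemma} \label{lemma:subsets}
For every $x_0 > 0$, outside a negligible event the following holds. If $|U| = xt/p$, where $x \ge x_0$ and $\rho x^{6/5} \ge 1$, then
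$$
 \alpha(G[U]) \ge \min\big\{(1-\eps/20)k_0,\ \rho x^{6/5}/p\big\}.
$$
\end{lemma}

\begin{proof}
Let $u = |U|$, let $k$ be the stated minimum, and let $y = pk$. By \eqref{eq:basic}, we have $1 \le y \le 2\log d$ and $up = xt \ge x_0d/(2\log d)$. In particular $\log(up) \ge (1-\eps/40)\log d$, so Theorem \ref{thm:indep} applies to $G[U]$. The set $U$ fails with probability at most $e^{-E_1-E_2}$, where
\begin{align*}
 E_1 &= \frac{cu^2}{pk^2} = u\cdot\frac{cxt}{y^2} \ge u \cdot\frac{cx_0d}{8\log^3 d} \ge u\log(en/u), \\
 E_2 &= \frac{cu^2}{k^{5/3}} = \frac{cp^{-1/3}x^2t^2}{y^{5/3}} \ge Lt^2.
\end{align*}
Here we used $n/u \le 2(\log d)/x_0$ and $y \le \rho x^{6/5}$. A union bound gives a total probability of at most $ne^{-Lt^2}$.
\end{proof}

If $\gamma > 0$ is fixed and $|U| \ge \gamma tk_0$, then $x \ge \gamma pk_0$ is large and $\rho x^{6/5}/p \ge \rho x^{1/5}\gamma k_0 \ge k_0$. Therefore, outside a negligible event,
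\begin{equation} \label{eq:big}
 |U| \ge \gamma tk_0 \quad\Longrightarrow\quad \alpha(G[U]) \ge (1-\eps/20)k_0.
\end{equation}

The next lemma extends a partial colouring to most of the graph.

\begin{lemma} \label{lemma:extend}
For all $C, \delta > 0$, outside a negligible event the following holds. Let $I_1, \ldots, I_s$ be disjoint, possibly empty, independent sets of total size at most $Ct$, where $s \ge (1-\eps/4)t$. Then they can be enlarged to disjoint independent sets which cover all but at most $\delta tk_0$ vertices of $G$.
\end{lemma}

\begin{proof}
Set $r = \lceil 20C/\eps \rceil$, $\gamma = \eps^r/2$ and $h = \lceil \eps t/20 \rceil$. Call a set $I$ \emph{usable} for $U$ if at least $\gamma|U|$ vertices of $U$ have no neighbour in $I$.

Fix a set $U$ of size $u \ge \delta tk_0 \ge \delta n$, and $h$ disjoint sets of size at most $r$ outside $U$. By Chernoff's inequality and independence, the probability that none of them is usable for $U$ is at most $e^{-\gamma uh/4}$. There are at most $(e/\delta)^u(n+1)^{rh} \le e^{\gamma uh/8}$ choices for these sets, and $\gamma uh/8 \ge Lt^2$ by \eqref{eq:basic}. So we may assume that in every such configuration some set is usable. We also assume \eqref{eq:big}, with $\gamma\delta$ in place of $\gamma$.

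Let $U$ denote the current set of uncovered vertices. While $|U| > \delta tk_0$, choose a set $I_i$ of size at most $r$ which has not been enlarged yet and is usable for $U$. Add to it an independent set of at least $(1-\eps/20)k_0$ vertices of $U$ with no neighbour in $I_i$. The number of steps is at most
$$
 \frac{n}{(1-\eps/20)k_0} \le \frac{t}{(1+\eps)(1-\eps/20)} \le (1-0.8\eps)t.
$$
At most $\eps t/20$ of the original sets have more than $r$ elements. Hence there are always at least $\eps t/2 \ge h$ candidates for $I_i$, and one of them is usable.
\end{proof}

The remaining vertices are coloured from lists, by a greedy argument due to Kahn (see \cite{alon}). Given $\sigma \in (0,1)$, a \emph{$\sigma$-assignment} on $U$ gives each vertex of $U$ a list of at least $2\sigma t$ colours, all taken from a common palette of at most $t$ colours. We say that $x_1 > 0$ is \emph{$\sigma$-admissible} if
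$$
 \rho x_1^{1/5} \ge 40\sigma^{-3} \qquad\text{and}\qquad \rho(\sigma x_1)^{6/5} \ge 1.
$$
Every fixed $x_1$ is $\sigma$-admissible when $p$ is small enough, and a large enough $x_1$ is $\sigma$-admissible for all $p$.

\begin{lemma} \label{lemma:lists}
Fix $\sigma$ and a $\sigma$-admissible $x_1$. Outside a negligible event the following holds. Given a $\sigma$-assignment on a set $U$ with $|U| \le \sigma tk_0/20$, all but at most $x_1t/p$ vertices of $U$ can be properly coloured from their lists using at most $\sigma t$ colours in total.
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma \ref{lemma:subsets} for $x_0 = \sigma x_1$. As long as at most $\sigma t$ colours have been used, some unused colour appears in the lists of at least a $\sigma$-fraction of the uncoloured vertices. Give it to a largest independent set among these vertices, and repeat until at most $x_1t/p$ vertices are left.

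Let $x = 2^ix_1$ with $i \ge 0$. A step which starts with more than $xt/p$, and at most $2xt/p$, uncoloured vertices colours at least $\min\{k_0/2, \rho(\sigma x)^{6/5}/p\}$ of them. Thus the number of such steps is at most
$$
 \frac{4xt}{pk_0} + \frac{2t}{\rho\,\sigma^{6/5}x^{1/5}}.
$$
Summing over those $i$ for which $x < \sigma pk_0/20$ bounds the total number of steps by
$$
 0.4\sigma t + \frac{16t}{\rho\,\sigma^{6/5}x_1^{1/5}} \le 0.8\sigma t.
$$
Hence the process ends before it has used $\sigma t$ colours.
\end{proof}

\subsection{Sparse graphs}

\begin{proof}[Proof of Lemma \ref{lemma:local} for $p \le p_0$]
Set $\sigma = \eps/20$, $C = 16/\sigma$ and $x_1 = \sigma/20$. We take $p_0 = p_0(\eps,\beta)$ to be sufficiently small. In particular, $x_1$ is $\sigma$-admissible and $C \le x_1/p$.

We first show that, outside a negligible event,
\begin{equation} \label{eq:sparse}
 e(G[U]) < \sigma t|U|/2 \quad\text{whenever}\quad Ct \le |U| \le 2x_1t/p.
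\end{equation}
For a size $u$ in this range, put $z = eup/(\sigma t) \le 1/e$. By \eqref{eq:basic}, we have $en/u \le 2e^2(\log d)/(\sigma z) \le z^{-\sigma t/4}$. So some set of size $u$ violates \eqref{eq:sparse} with probability at most
$$
 \left(\frac{en}{u}\, z^{\sigma t/2}\right)^u \le \exp\left(-\frac{\sigma t}{4}\, u\log(1/z)\right).
$$
The function $u\log(1/z)$ is increasing in this range, so it is at least $Ct\log(\sigma/(eCp)) \ge CtL/2$. The last probability is therefore at most $e^{-2Lt^2}$, as required.

Start with $W = \emptyset$. As long as there is a non-empty set $U$, disjoint from $W$, with $|U| \le x_1t/p$ and
$$
 e(G[W \cup U]) \ge e(G[W]) + \sigma t|U|/2,
$$
add $U$ to $W$. We always have $e(G[W]) \ge \sigma t|W|/2$, so \eqref{eq:sparse} implies that $|W| < Ct$ throughout. At the end, each vertex outside $W$ has fewer than $\sigma t/2$ neighbours in $W$. Moreover, every non-empty set of at most $x_1t/p$ vertices outside $W$ induces a graph with minimum degree less than $\sigma t$.

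Suppose that $G[W]$ has a colouring with $t-1$ colours. Reserve $\lceil 3\sigma t \rceil$ of the colours. At least $(1-\eps/4)t$ colours remain, and by Lemma \ref{lemma:extend} their classes can be enlarged, within $G$, so that the set $U$ of uncoloured vertices has size at most $\sigma tk_0/20$. (If a vertex of $W$ with a reserved colour is added to one of these classes, it simply takes the new colour.) Give each $v \in U$ the list of reserved colours which do not appear on its neighbours. This is a $\sigma$-assignment. After applying Lemma \ref{lemma:lists}, at most $x_1t/p$ vertices are left, and each of them has at least $\sigma t$ colours in its list which have not been used on $U$. They can be coloured greedily in a degeneracy order. Hence $\chi(G) \le t-1$.

Therefore, if $\chi(G) \ge t$ then $\chi(G[W]) \ge t$. A minimal subset of $W$ with this property has some size $u \le Ct$, and it spans at least $u(t-1)/2$ edges. The probability that there is such a set with $u > (1+\beta)t$ is at most
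$$
 \sum_{(1+\beta)t < u \le Ct} n^u\,2^{u^2}p^{u(t-1)/2} \le \sum_{(1+\beta)t < u \le Ct} e^{-(1-\beta/4)Lut/2} \le Ct\,e^{-(1+\beta/2)Lt^2/2},
$$
by \eqref{eq:Lt} and the choice of $p_0$. This is negligible.
\end{proof}

\subsection{Dense graphs}

From now on $p_0 \le p \le 1-\eps$. Then $L$ is bounded and $t = \Omega(n/\log n)$, so that $n^{O(t)} = e^{o(t^2)}$.

Given $\sigma \in (0,1)$, fix $x_1$ which is $\sigma$-admissible for all $p$, and let $r = \lceil 2x_1/(\sigma p_0) + 1/p_0 \rceil$. We call a set \emph{$\sigma$-hard} if it has exactly $\lceil \sigma^2t/4 \rceil$ vertices and contains no independent set of size $r$. By Theorem \ref{thm:indep}, there is $\kappa = \kappa(\sigma) > 0$ such that any given set is $\sigma$-hard with probability at most $e^{-\kappa t^2}$.

\begin{lemma} \label{lemma:hard}
For every $\sigma \in (0,1)$, outside a negligible event the following holds. If $|U| \le \sigma tk_0/20$ and $U$ contains no $\sigma$-hard set, then $G[U]$ can be properly coloured from any $\sigma$-assignment.
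\end{lemma}

\begin{proof}
After applying Lemma \ref{lemma:lists}, at most $x_1t/p_0$ vertices are left, each with at least $\sigma t$ unused colours in its list. While more than $\sigma t/2$ vertices are left, choose an unused colour which appears in at least $\sigma^2t/4$ of their lists, and give it to an independent set of size $r$. There can be at most $x_1t/(p_0r) \le \sigma t/2$ such steps. Thus each list keeps at least $\sigma t/2$ unused colours, and a suitable colour always exists. The last at most $\sigma t/2$ vertices receive distinct unused colours.
\end{proof}

We first find an approximate clique.

\begin{lemma} \label{lemma:near}
For every $\eta > 0$, outside a negligible event the following holds. If $\chi(G) \ge t$, then some set of $t$ vertices spans at most $\eta t^2$ non-edges.
\end{lemma}

\begin{proof}
Let $\sigma = \min\{\eps, \eta\}/20$, and let $W$ be the union of a maximal family of disjoint $\sigma$-hard sets. The probability that there are $\lceil 2L/\kappa \rceil$ disjoint $\sigma$-hard sets is at most $e^{o(t^2) - 2Lt^2}$. So we may assume that $|W| \le Ct$, for a constant $C \ge 1$.

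Suppose that $G[W]$ has a colouring with $\lfloor (1-3\sigma)t \rfloor$ colours. Extend it using Lemma \ref{lemma:extend} with $\delta = \sigma/20$. The remaining vertices contain no $\sigma$-hard set, so by Lemma \ref{lemma:hard} they can be coloured with $\lceil 2\sigma t \rceil$ new colours. This gives $\chi(G) < t$. Hence we may assume that $\chi(G[W]) > (1-3\sigma)t$.

Choose $\xi \in (0, \sigma/4]$ so small that
\begin{equation} \label{eq:xi}
 \Pr[\mathrm{Bin}(N,p) \ge (1-\xi)N] \le p^{(1-\sigma/2)N} \quad\text{for all } N,
\end{equation}
which is possible as $L \ge \eps$. Let $h = \lceil C/\sigma \rceil$ and $\gamma = \sigma/C$, and let $\zeta > 0$ be sufficiently small. Szemer\'edi's regularity lemma gives a partition $W = V_0 \cup V_1 \cup \dots \cup V_m$ with $1/\zeta \le m \le m_0(\zeta)$, $|V_0| \le \zeta|W|$ and $|V_1| = \dots = |V_m|$, in which all but $\zeta m^2$ pairs $(V_i, V_j)$ with $1 \le i < j$ are $\zeta$-regular. We use the following consequence of the embedding lemma (see \cite{komlos}), applied to the complement of $G$. If at most $h$ parts are pairwise $\zeta$-regular with density less than $1-\xi$, and we are given a subset of relative size at least $\gamma$ in each, then there is an independent set with one vertex in each subset.

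Let $D$ be the union of the complete bipartite graphs between those $V_i$ and $V_j$, $1 \le i < j$, for which $G[V_i, V_j]$ has density at least $1-\xi$. Let $D^+$ be the graph on $W \setminus V_0$ obtained from $D$ by adding all pairs inside a part, and all pairs between two parts which are not $\zeta$-regular. Then $e(D^+) - e(D) \le 2\zeta|W|^2 \le \sigma t^2/2$. There are $e^{o(t^2)}$ possibilities for $D$, and $G$ contains at least a $(1-\xi)$-fraction of its edges. By \eqref{eq:xi}, outside a negligible event we have $e(D) \le (1+\sigma)t^2/2$, and so
$$
 e(D^+) \le (1+2\sigma)t^2/2.
$$

We claim that $\chi(G[W]) \le \chi(D^+) + 3\sigma t$. Take an optimal colouring of $D^+$ and split its classes into classes of size at most $h$. This adds at most $|W|/h \le \sigma t$ classes. We go through the classes one at a time, and use each to create a colour class of $G$, as follows. Consider the parts which meet the current class and in which at least a $\gamma$-fraction of the vertices are still uncoloured. These parts are pairwise $\zeta$-regular with density less than $1-\xi$, so we can colour an independent set of $G$ with one uncoloured vertex from each. Every part $V_i$ meets exactly $|V_i|$ classes, so at the end less than a $\gamma$-fraction of it is uncoloured. At most $(\gamma+\zeta)|W| \le 2\sigma t$ vertices of $W$ are left, and we give each its own colour. This proves the claim.

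It follows that $\chi(D^+) > (1-6\sigma)t$, so $D^+[Q]$ has minimum degree at least $(1-7\sigma)t$ for some non-empty set $Q$. The bound on $e(D^+)$ gives $|Q| \le (1+10\sigma)t$. Thus at most $9\sigma t^2$ pairs in $Q$ are missing from $D^+$, and at most $10\sigma t^2$ are missing from $G$. Deleting vertices from $Q$, or adding at most $7\sigma t$ vertices to it, gives a set of size $t$ with at most $17\sigma t^2 \le \eta t^2$ non-edges.
\end{proof}

An approximate clique is almost as unlikely as a clique, so the rest of the graph must be well behaved. This allows us to repeat the colouring argument without losing any colours.

\begin{proof}[Proof of Lemma \ref{lemma:local} for $p \ge p_0$]
Let $\sigma = \min\{\beta, \eps^2/100\}$ and $\kappa = \kappa(\sigma)$. For a set $Q$ of size $t$, let $B(Q)$ be the set of vertices outside $Q$ with fewer than $\eps t/2$ non-neighbours in $Q$. Each vertex outside $Q$ belongs to $B(Q)$ independently, with probability at most $e^{-\eps t/8}$. So, with $a = \min\{\eps\sigma/8, \kappa\}$, the probability that $|B(Q)| > \sigma t$ or that some $\sigma$-hard set is disjoint from $Q$ is at most $e^{-at^2+o(t^2)}$. This event is independent of $G[Q]$. If $\eta$ is small enough, then $Q$ spans at most $\eta t^2$ non-edges with probability at most $e^{-Lt^2/2 + at^2/2}$.

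Suppose that $\chi(G) \ge t$. By Lemma \ref{lemma:near} and a union bound over $Q$, outside a negligible event there is a set $Q$ of size $t$ such that $|B(Q)| \le \sigma t$ and no $\sigma$-hard set is disjoint from $Q$. Let $W = Q \cup B(Q)$, so that $t \le |W| \le (1+\beta)t$. We show that $\chi(G[W]) \ge t$.

Otherwise, $W$ can be partitioned into exactly $t-1$ non-empty independent sets. At most $2(|W|-t+1) \le 3\sigma t$ vertices lie in classes of size at least two. Let $Q_1$ be the set of vertices of $Q$ which form classes of size one. Every vertex outside $W$ has at least $\eps t/3$ non-neighbours in $Q_1$. Choosing each vertex of $Q_1$ with probability $\eps/8$ and using Chernoff's inequality, we find $R \subseteq Q_1$ with $|R| \le \eps t/5$ such that every vertex outside $W$ has at least $\eps^2t/50 \ge 2\sigma t$ non-neighbours in $R$.

Reserve the colours of $R$, and enlarge the other classes, of which there are at least $(1-\eps/4)t$, using Lemma \ref{lemma:extend} with $\delta = \sigma/20$. (As before, a vertex of $R$ which is added to one of them takes the new colour.) The set $U$ of uncoloured vertices is disjoint from $Q$, so it contains no $\sigma$-hard set. The reserved colours which do not appear on the neighbours of a vertex form a $\sigma$-assignment on $U$. By Lemma \ref{lemma:hard} we obtain a colouring of $G$ with $t-1$ colours, a contradiction.
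\end{proof}

\section{Large independent sets} \label{sec:indep}

We now turn to Theorem \ref{thm:indep}. Its proof rests on the following general inequality.

\begin{lemma}[Planting inequality] \label{lemma:plant}
Let $X$ be a subset of a finite set $\Omega$ which contains each element independently with probability $p = 1-q \in (0,1)$, and let $\cB$ be a family of subsets of $\Omega$. Let $F$ be any random subset of $\Omega$. For $\Gamma \subseteq Y \subseteq \Omega$, set
$$
 \Phi(Y, \Gamma) = \E_F\left[q^{-|F \cap Y|}\,\one\{F \cap \Gamma = F \cap A \text{ for some } A \in \cB\}\right].
$$
Now let $Y$ be the union of $M \ge 1$ independent copies of $F$. If $\Pr_Y[\Phi(Y, A \cap Y) \le \theta] \ge 1/2$ for every $A \in \cB$, then
$$
 \Pr[X \in \cB] \le 2\theta^{M/2}.
$$
\end{lemma}

The next special case shows the relation to Janson's inequality. If we only ask that $X$ meets every possible value of $F$, then Janson's inequality gives an exponent of order $1/\Delta$. Asking for $j$ common elements gains a factor $j^2$.

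\begin{corollary} \label{cor:robust}
Let $X$ and $F$ be as in Lemma \ref{lemma:plant}, and let $j \ge 4$ and $0 < \Delta \le j/4$. Suppose that $\E_F[(e/q)^{|F \cap F_0|}] \le e^\Delta$ for every $F_0$ in the support of $F$. Then
$$
 \Pr\big[|X \cap F_0| \ge j \text{ for every } F_0 \text{ in the support of } F\big] \le 2e^{-j^2/(32\Delta)}.
$$
\end{corollary}

\begin{proof}
Let $\cB$ be the event in question and $M = \lfloor j/(4\Delta) \rfloor \ge j/(8\Delta)$. The indicator in the definition of $\Phi$ vanishes unless $|F \cap Y| \ge j$, so $\Phi(Y,\Gamma) \le e^{-j}\,\E_F[(e/q)^{|F \cap Y|}]$. The expectation of the right-hand side over $Y$ is at most $e^{-j + M\Delta} \le e^{-3j/4}$. By Markov's inequality, Lemma \ref{lemma:plant} applies with $\theta = e^{-j/2}$.
\end{proof}

We also need the usual second moment estimate for independent sets, in a form which is uniform in the density.

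\begin{lemma} \label{lemma:overlap}
Let $J$ be the size of the intersection of a fixed $\ell$-subset of $[n]$ with a uniformly random one, and let $m = \ell^2/n$. If $\tau > 0$ satisfies $e\,m\tau\,e^{\tau(\ell+1)/2} \le 1/2$, then
$$
 \log \E\big[e^{\tau\binom J2}\big] \le 2e^{2+\tau}\tau m^2.
$$
\end{lemma}

We prove Lemmas \ref{lemma:plant} and \ref{lemma:overlap} at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:indep}]
All constants $c_i, C_i$ are positive and depend only on $\eps$, which we assume to be at most $1/10$. Increasing $k$ by a bounded factor and halving $\eps$ if necessary, we may assume that $k$ is an integer and $k \ge 20/\eps$. Set
$$
 j = \lceil \eps k/5 \rceil, \qquad \ell = k+2j \le (1-\eps/2)k_0.
$$
We prove the bounds with exponents $n^2/(pk^2)$ and $n^2/k^{5/3}$ separately. Both exponents are large, so constant factors in front of the exponentials do not matter.

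\paragraph{The first exponent.}
Let $\Omega = \binom{[n]}{2}$ and $F = \binom S2$, where $S$ is a uniformly random $\ell$-subset of $[n]$. Let $\cB$ be the family of graphs with at most $pn^2$ edges and no independent set of size $k$. In such a graph every $\ell$-set contains a matching with $j$ edges, since the vertices missed by a maximal matching are independent. Hence, with $\tau = (1+\eps/2)\log(1/q)$, H\"older's inequality gives
\begin{equation} \label{eq:holder}
 \Phi(Y,\Gamma) \le \E_F\big[e^{\tau|F \cap Y|}\big]\cdot \Pr[S \text{ contains a matching of } \Gamma \text{ with } j \text{ edges}]^{\eps/3}.
\end{equation}

We have $\tau\ell/2 \le (1-\eps^2/4)\log d$, $\tau\ell^2/n \le 8(\log^2 d)/d$ and $e^{\tau} \le \eps^{-2}$. Thus Lemma \ref{lemma:overlap} applies, and $\log\E[e^{\tau\binom J2}] \le C_1p\ell^4/n^2$. For a small constant $a > 0$, let
$$
 M = \left\lfloor \frac{ajn^2}{p\ell^4} \right\rfloor.
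$$
As $jn^2/(p\ell^4) \ge \eps d^2/(80\log^3 d)$, the number $M$ is large. Fix $A \in \cB$. Since $Y$ is a union of $M$ independent copies of $F$,
$$
 \E_Y\E_F\big[e^{\tau|F \cap Y|}\big] \le \E\big[e^{\tau\binom J2}\big]^M \le e^{C_1aj} \qquad\text{and}\qquad \E_Y|A \cap Y| \le pM\ell^2.
$$
With probability at least $1/2$, both $\E_F[e^{\tau|F \cap Y|}]$ and $|A \cap Y|$ are at most four times these bounds. In that case, for $\Gamma = A \cap Y$, the probability in \eqref{eq:holder} is at most
$$
 \frac{|\Gamma|^j}{j!}\left(\frac{\ell}{n}\right)^{2j} \le \left(\frac{4epM\ell^4}{jn^2}\right)^j \le (4ea)^j.
$$
So $\Phi(Y, A \cap Y) \le 4e^{C_1aj}(4ea)^{\eps j/3} \le e^{-j}$ if $a$ is small enough. By Lemma \ref{lemma:plant} and Chernoff's inequality,
$$
 \Pr[\alpha(G) < k] \le 2e^{-jM/2} + e^{-pn^2/6} \le \exp\left(-\frac{c_1n^2}{pk^2}\right),
$$
where we used $pk \ge 1$.

\paragraph{The second exponent.}
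We may assume that $k^{1/3} > 1/p$, as otherwise the first bound suffices. Since $k \le 2(\log n)/p$, this implies $k \le (2\log n)^{3/2}$. Set
$$
 K = k^{1/6} \le (2\log n)^{1/4}, \qquad R = e^{\sqrt{\log n}}, \qquad b = \frac{8\ell^2}{\eps n^2}, \qquad \delta = \frac{\eps^2}{32}.
$$
Generate $G$ by taking $G^+ = G(n, p/(1-\delta))$ and deleting each edge independently with probability $\delta$. The probability $r = 1 - p/(1-\delta)$ of a non-edge in $G^+$ satisfies $r \ge \eps/2$ and $\log(1/r) \le (1+\eps/8)\log(1/q)$. Consequently,
\begin{equation} \label{eq:r}
 r^{-\ell/2} \le n^{1-\eps/4}.
\end{equation}

We say that a probability measure $\nu$ on the $\ell$-subsets of $[n]$ is \emph{spread} if
\begin{enumerate}[(a)]
 \item \label{sp:a} $\nu(\{S \colon f \subseteq S\}) \le b$ for every pair $f$, and
 \item \label{sp:b} $\sum_{S' \colon |S \cap S'| \ge 3}\nu(S')R^{|S \cap S'|} \le n^{-2}$ for every $S$ in the support of $\nu$.
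\end{enumerate}

\begin{claim} \label{claim:spread}
With probability at least $1/2$, some spread measure is supported on independent sets of $G^+$.
\end{claim}

Assume the claim for now. Call a graph $H$ \emph{bad} if $\sum_S\nu(S)\,e(H[S]) > Kk$ for every spread measure $\nu$. We bound the probability that $G^+$ is bad using Talagrand's inequality \cite{talagrand}. It states that, for a random element $x$ of a product space and any set $\mathcal A$ in this space,
$$
 \Pr[x \in \mathcal A]\cdot\Pr[d_T(x, \mathcal A) \ge s] \le e^{-s^2/4}, \quad\text{where}\quad d_T(x,\mathcal A) = \sup_{w \ge 0,\ \|w\|_2 = 1}\ \min_{y \in \mathcal A}\ \sum_{i \colon x_i \ne y_i} w_i.
$$
Suppose that $\nu$ is spread and supported on independent sets of a graph $H_0$, and let $w_f = \nu(\{S \colon f \subseteq S\})$. Then $w$ vanishes on the edges of $H_0$, it has sum more than $Kk$ on the edges of any bad graph, and $\|w\|_2^2 \le b\ell^2/2$. So $H_0$ is at distance $d_T$ at least $Kk/\sqrt{b\ell^2/2}$ from the family of bad graphs. By Claim \ref{claim:spread},
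\begin{equation} \label{eq:round1}
 \Pr[G^+ \text{ is bad}] \le 2\exp\left(-\frac{K^2k^2}{2b\ell^2}\right) \le 2\exp\left(-\frac{c_2n^2}{k^{5/3}}\right).
\end{equation}

Now fix a graph $G^+$ which is not bad, and a spread measure $\nu$ which witnesses this. Sample $S$ from $\nu$ conditioned on $e(G^+[S]) \le 2Kk$. This event has probability at least $1/2$, so \ref{sp:a} and \ref{sp:b} still hold up to a factor of $2$. Let $\tilde S$ be the set of vertices of degree at most $K' = 4Kk/j$ in $G^+[S]$, and let $F = E(G^+[\tilde S])$. Then $|\tilde S| \ge \ell - j = k+j$. If $\alpha(G) < k$, it follows that $G$ contains at least $j$ edges of every possible $F$.

We apply Corollary \ref{cor:robust} with $\Omega = E(G^+)$, $X = E(G)$ and $\delta$ in place of $q$. Fix a possible outcome $(S_0, F_0)$. If $|S \cap S_0| \le 2$ then $|F \cap F_0| \le 1$, and $\Pr[F \cap F_0 \ne \emptyset] \le 2b|F_0| \le 4Kkb$. In general $|F \cap F_0| \le K'|S \cap S_0|/2$, and $(e/\delta)^{K'/2} \le R$ because $K' = O((\log n)^{1/4})$. Therefore
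$$
 \E_F\big[(e/\delta)^{|F \cap F_0|}\big] \le 1 + \frac{4eKkb}{\delta} + \frac{2}{n^2} \le e^{\Delta}, \qquad\text{where } \Delta = \frac{C_2Kk^3}{n^2}.
$$
As $j \ge 4$ and $\Delta \le j/4$, the corollary gives
$$
 \Pr[\alpha(G) < k \mid G^+] \le 2\exp\left(-\frac{c_3n^2}{k^{7/6}}\right).
$$
Together with \eqref{eq:round1}, this proves the theorem, subject to Claim \ref{claim:spread}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:spread}]
Let $J$ and $m = \ell^2/n = n^{-1+o(1)}$ be as in Lemma \ref{lemma:overlap}. Since $\Pr[J = i] \le m^i$,
\begin{equation} \label{eq:three}
 \E\left[\one\{J \ge 3\}(2R)^Jr^{-\binom J2}\right] \le \sum_{i=3}^{\ell}\left(2mR\,r^{-(i-1)/2}\right)^i \le n^{-3+o(1)}.
\end{equation}
Indeed, the $i$-th term is $n^{-i+o(1)}$ for $i \le 20/\eps$, and it is at most $n^{-4}$ for larger $i$ by \eqref{eq:r}.

Let $\nu_0$ give weight $\big(\binom n\ell r^{\binom\ell2}\big)^{-1}$ to each independent $\ell$-set of $G^+$, and weight $0$ to all other sets. For every function $g$,
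$$
 \E\sum_{S,S'}\nu_0(S)\nu_0(S')\,g(|S \cap S'|) = \E\big[g(J)\,r^{-\binom J2}\big].
$$
By \eqref{eq:three}, the total weight has mean $1$ and second moment $1+o(1)$, so it is $1+o(1)$ with high probability. Also by \eqref{eq:three}, the sets $S$ for which the sum in \ref{sp:b}, taken with respect to $\nu_0$, exceeds $n^{-2}/2$ have expected total weight at most $n^{-1+o(1)}$.

Next, let $w_f = \nu_0(\{S \colon f \subseteq S\})$ and $\bar w = \binom\ell2/\big(r\binom n2\big)$. Then $w_f = 0$ if $f$ is an edge of $G^+$, and $\E[w_f \mid f \notin G^+] = \bar w$. Using $\E\binom J2 = \binom\ell2^2/\binom n2$, we get
$$
 \sum_f\E\big[(w_f - \bar w\,\one\{f \notin G^+\})^2\big] = \E\left[\binom J2\left(r^{-\binom J2} - r^{-1}\right)\right] \le n^{-3+o(1)},
$$
as only the values $J \ge 3$ contribute. If $w_f > 2\bar w$ then $w_f \le 2(w_f - \bar w)^2/\bar w$. Since $\bar w \ge n^{-2}$, the sets which contain such a pair $f$ have expected total weight at most $n^{-1+o(1)}$.

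Delete both kinds of exceptional sets. With high probability the remaining weight is at least $1/2$, and normalising gives a spread measure, since $4\bar w \le b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:plant}]
Take $X$ and $Y$ to be independent, and write $\Gamma = X \cap Y$. Let $\cE$ be the event that $X \in \cB$ and $\Phi(Y,\Gamma) \le \theta$. By assumption, $\Pr[\cE] \ge \Pr[X \in \cB]/2$. Let $Y' = F_1' \cup \dots \cup F_M'$ be a further independent copy of $Y$, and for $H \subseteq \Omega$ set
$$
 Z(H) = \E_{Y'}\big[q^{-|Y'|}\,\one\{H \cap Y' = \emptyset\}\big].
$$
Then $\Pr[X \setminus Y = H] = \Pr[X = H]\,Z(H)$, and hence $\E[1/Z(X \setminus Y)] \le 1$. By the Cauchy--Schwarz inequality,
$$
 \Pr[\cE]^2 \le \E\big[\one_{\cE}\,Z(X \setminus Y)\big] = \E\big[q^{-|Y'|}\,\one_{\cE}\,\one\{X \cap (Y' \setminus Y) = \emptyset\}\big].
$$
If both indicators are non-zero, then $F_i' \cap \Gamma = F_i' \cap X$ for every $i$, and $X \in \cB$. So each of the events
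$$
 \cE_i = \{F_i' \cap \Gamma = F_i' \cap A \text{ for some } A \in \cB\}
$$
holds. These events, and the value of $\Phi(Y,\Gamma)$, depend on $X$ only through $\Gamma$. Given $Y$, $\Gamma$ and $F_1', \ldots, F_M'$, the set $X$ misses $Y' \setminus Y$ with probability $q^{|Y' \setminus Y|}$. Since $|Y' \cap Y| \le \sum_i|F_i' \cap Y|$, we conclude that
$$
 \Pr[\cE]^2 \le \E\left[\one\{\Phi(Y,\Gamma) \le \theta\}\prod_{i=1}^M q^{-|F_i' \cap Y|}\,\one_{\cE_i}\right] = \E\big[\one\{\Phi(Y,\Gamma) \le \theta\}\,\Phi(Y,\Gamma)^M\big] \le \theta^M. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:overlap}]
We use a standard tree-graph bound. Give a graph $H$ the weight $(e^\tau-1)^{e(H)}$. Let $a_i$ be the total weight of the graphs on $[i]$ with no isolated vertices, and $b_i$ that of the connected ones. Then $e^{\tau\binom J2} = \sum_i\binom Ji a_i$ and $\E\binom Ji \le m^i/i!$. By the exponential formula,
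$$
 \E\big[e^{\tau\binom J2}\big] \le \sum_{i=0}^{\ell}\frac{m^ia_i}{i!} \le \exp\left(\sum_{i=2}^{\ell}\frac{m^ib_i}{i!}\right).
$$
The graphs containing a given spanning tree have total weight $(1-e^{-\tau})^{i-1}e^{\tau\binom i2}$, so $b_i \le i^{i-2}\tau^{i-1}e^{\tau\binom i2}$. As $\binom i2 = 1 + (i-2)(i+1)/2$, we obtain
$$
 \frac{m^ib_i}{i!} \le e^{2+\tau}\tau m^2\left(e\,m\tau\,e^{\tau(i+1)/2}\right)^{i-2} \le e^{2+\tau}\tau m^2\,2^{-(i-2)}.
$$
Summing over $i$ finishes the proof.
\end{proof}

\section{Application: Graphs with a given chromatic number} \label{sec:application}

Kolaitis, Pr\"omel and Rothschild \cite{kpr} proved that, for fixed $r$, almost all graphs with clique number $r$ have chromatic number $r$. Theorem \ref{thm:main} gives a counterpart at the other end of the range: once $t$ exceeds the typical chromatic number by a constant factor, almost all graphs with chromatic number $t$ have clique number $t$. We derive this from a description of the conditional distribution. Let $G(n,p,t)$ be obtained from $G(n,p)$ by adding all edges inside a uniformly random set of $t$ vertices.

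\begin{theorem} \label{thm:planted}
Under the assumptions of Theorem \ref{thm:main}, the total variation distance between $G(n,p,t)$ and $G(n,p)$ conditioned on $\chi \ge t$ tends to $0$. Moreover, under this conditioning we have $\chi = \omega = t$ with high probability.
\end{theorem}

\begin{proof}
Let $N$ be the number of copies of $K_t$. With respect to $G(n,p)$, the two distributions have densities $N/\pi$ and $\one\{\chi \ge t\}/\Pr[\chi \ge t]$. By Theorem \ref{thm:main}, both densities are at least $(1-o(1))/\pi$ on the event $\{N \ge 1\}$, and by \eqref{eq:clique} this event has probability $(1+o(1))\pi$. This proves the first statement, and shows that $\omega \ge t$ with high conditional probability. Finally, if $t < n$ then Theorem \ref{thm:main} and \eqref{eq:Lt} give $\Pr[\chi \ge t+1] \le (1+o(1))np^t\pi = o(\pi)$.
\end{proof}

Taking $p = 1/2$ gives the following enumeration result.

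\begin{corollary}
For every $\eps > 0$, uniformly for $(1+\eps)n/(2\log_2 n) \le t \le n$, the number of graphs on $[n]$ with chromatic number $t$ is
$$
 (1+o(1))\binom nt 2^{\binom n2 - \binom t2},
$$
and all but a $o(1)$-fraction of them contain $K_t$.
\end{corollary}

Our results leave open how close to the typical chromatic number the formula remains valid. For $p = 1/2$, raising the edge density by $a/\log n$ has probability $\exp(-\Theta(a^2n^2/\log^2 n))$, and should raise the chromatic number by $\Theta(an/\log^2 n)$. We therefore expect, but do not prove, that the clique takes over when $t$ exceeds $\E[\chi(G)]$ by a constant multiple of $n/\log^2 n$.

{\small
\begin{thebibliography}{99}

\bibitem{alon} N.~Alon. Restricted colorings of graphs. In \emph{Surveys in Combinatorics, 1993}, pages 1--33. Cambridge University Press, 1993.

\bibitem{alonsudakov} N.~Alon and B.~Sudakov. Increasing the chromatic number of a random graph. \emph{J. Comb.}, 1:345--356, 2010.

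\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194:795--815, 2021.

\bibitem{baloghsamotij} J.~Balogh and W.~Samotij. An efficient container lemma. \emph{Discrete Anal.}, Paper No.~17, 2020.

\bibitem{bollobas} B.~Bollob\'as. The chromatic number of random graphs. \emph{Combinatorica}, 8:49--55, 1988.

\bibitem{camposcheng} M.~Campos and X.~Cheng. Containers meets Park--Pham. arXiv:2612.07914.

\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.}, 194:475--495, 2021.

\bibitem{frieze} A.~M. Frieze. On the independence number of random graphs. \emph{Discrete Math.}, 81:171--175, 1990.

\bibitem{hms} M.~Harel, F.~Mousset, and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.}, 171:2089--2192, 2022.

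\bibitem{jlr} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{kpr} Ph.~G. Kolaitis, H.~J. Pr\"omel, and B.~L. Rothschild. $K_{l+1}$-free graphs: asymptotic structure and a $0$-$1$ law. \emph{Trans. Amer. Math. Soc.}, 303:637--671, 1987.

\bibitem{komlos} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, pages 295--352. J\'anos Bolyai Math. Soc., 1996.

\bibitem{ksvw} M.~Krivelevich, B.~Sudakov, V.~H. Vu, and N.~C. Wormald. On the probability of independent sets in random graphs. \emph{Random Structures Algorithms}, 22:1--14, 2003.

\bibitem{luczak} T.~\L uczak. The chromatic number of random graphs. \emph{Combinatorica}, 11:45--54, 1991.

\bibitem{mnsz} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.

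\bibitem{nenadov} R.~Nenadov. Probabilistic hypergraph containers. arXiv preprint, 2021.

\bibitem{talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{wangzeng} L.~Wang and J.~Zeng. The choice number of random graphs. arXiv:2610.35003.

\end{thebibliography}
}

\end{document}
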